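\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{A short proof of the log Castelnuovo criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's numerical criterion for the log rational connectedness of smooth complex quasiprojective surfaces. It combines the jet construction of rational curves with elementary transformations of a rank two bundle on a curve, and it needs neither the minimal model program nor any result on log del Pezzo surfaces.
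\end{abstract}
\maketitle

\section{Introduction}

Since the work of Iitaka \cite{Iitaka}, a smooth open surface has been studied as the interior $X-D$ of a projective log smooth pair $(X,D)$. The surfaces of log Kodaira dimension $-\infty$ were described by Miyanishi--Tsunoda \cite{MTa,MTb} and Keel--McKernan \cite{KM}, through a long analysis of log del Pezzo surfaces.

Call a nonconstant morphism $f:\P^1\to X$, or its image, a \emph{log rational curve} if $f^{-1}(D)$ has at most one point. The pair is \emph{log rationally connected} if two general points of $X$ lie on such a curve. Zhu \cite{Zhu} deduced from the works above the following analogue of Castelnuovo's rationality criterion.

\begin{thm}[Log Castelnuovo criterion]\label{thm:main}
For a projective log smooth surface pair $(X,D)$, the following are equivalent:
\begin{enumerate}
\item $(X,D)$ is log rationally connected;
\item $H^0(X,(\Omega^1_X(\log D))^{\otimes m})=0$ for every $m\ge1$;
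\item $\kappa(X,D)=-\infty$ and $H^0(X,S^{12}\Omega^1_X(\log D))=0$.
\end{enumerate}
\end{thm}

The implication $(1)\Rightarrow(2)$ is standard \cite{CZ}. Fix a general point $x\in X$. The maps $f:\P^1\to X$ with $f(0)=x$ and $f^{-1}(D)\subset\{\infty\}$ are parametrized by countably many smooth varieties. By (1), for one of them, say $B$, the evaluation $e:B\times\P^1\to X$ is dominant. If $\omega$ is a tensor as in (2), then $e^*\omega$ is a section of the $m$-th tensor power of
\[
\Omega^1_{B\times\P^1}(\log (B\times\infty))=\mathrm{pr}_1^*\Omega^1_B\oplus\mathrm{pr}_2^*\cO(-1),
\]
so it is pulled back from a tensor on $B$. That tensor is zero because $e$ contracts $B\times0$. Hence $\omega=0$. Next, $(2)\Rightarrow(3)$ holds because the symmetric powers of a bundle and the powers of its determinant are summands of its tensor powers.

The content of the theorem is $(3)\Rightarrow(1)$. Zhu runs the log minimal model program. He applies the theorems of Miyanishi--Tsunoda and Keel--McKernan when it ends with a log del Pezzo surface, and treats log ruled surfaces by Platonic covers and strong approximation. Recently Dong, Gao, Guo, Sun, Wu and Xie \cite{DGGSWX} constructed rational curves from weighted jets, and Chen--Tseng \cite{CTa} adapted the method to produce log rational curves. Starting from this, Xu \cite{Xu} proved that the smooth locus of a klt Fano variety is rationally connected, using a relative minimal model program, root stacks and smoothing of combs. This replaces the appeal to \cite{KM} in Zhu's proof and leaves its other steps in place.

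The proof given here keeps only the jet construction, which we prove in full in Section \ref{sec:jets}. The idea is that jets not only produce log rational curves through the points of a curve $C\subset X$, but also force their tangent lines to form a line bundle of positive degree. A general elementary transformation of $T_X(-\log D)|_C$ lowers its degree by one, and at the same time lowers by one the slope of each of countably many given fields of lines. If $(X,D)$ is not log rationally connected, only countably many such fields can occur. Comparing these facts, we find that $X$ is fibered by log rational curves and that $T_X(-\log D)|_C$ has a quotient of nonpositive degree (Proposition \ref{prop:key}). Under (3), the second conclusion fails for a suitable $C$ (Proposition \ref{prop:fibered}).

\begin{remark}{\ }
\begin{enumerate}
\item The method of Section \ref{sec:jets} is not new. Lemma \ref{lem:jet} and the passage from jets to polynomials on an affine cone come from \cite{DGGSWX}; see also \cite[\S2]{CTa}. The harmonic sum in that lemma goes back to Green--Griffiths \cite{GG}. Encoding $D$ in a smooth family over $C$, and keeping the whole affine line in the interior, are ideas of Chen--Tseng \cite{CTa,CTb}. We shorten their arguments by using an exact product relation in place of asymptotic Riemann--Roch, and valuations in place of a ruled surface.
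\item What is new is Proposition \ref{prop:key}, and its use both to find a fibration and to settle the fibered case. It is in the spirit of the theorem of Bogomolov--McQuillan \cite{BM} on positive foliations, which we do not use.
\item The divisor $\Delta$ of Section \ref{sec:fibered} is Campana's orbifold base \cite{Campana}. The way in which it accounts for the number $12$ is taken from \cite{Zhu}.
\end{enumerate}
\end{remark}

\begin{notation}
The ground field is $\C$, and varieties are irreducible. Throughout, $X$ is a smooth projective surface, $D$ is a reduced simple normal crossing divisor, possibly zero, and $U=X-D$. \emph{Very general} means outside a countable union of proper closed subsets. We use the following classical facts.
\begin{itemize}
\item (Kleiman \cite[\S1.4]{Laz}) A nef $\Q$-divisor on a projective variety has nonnegative top self-intersection. A divisor on $X$ that is not pseudoeffective has negative intersection with some ample divisor.
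\item (Bertini \cite[Theorem 3.3.1]{Laz}) If a morphism from a variety to $\P^r$ has image of dimension at least two, the preimage of a general hyperplane is irreducible.
\item (Zariski decomposition \cite[Theorem 2.3.19]{Laz}) A pseudoeffective divisor on $X$ is a sum $P+E$ of $\Q$-divisors with $P$ nef, $E\ge0$ and $P\cdot E=0$.
\item (Zariski's lemma \cite[III.8.2]{BHPV}) For a fibration of $X$ over a curve with connected fibers, the intersection form is negative definite on any proper subset of the components of a fiber.
\end{itemize}
\end{notation}

\section{Weighted jets}\label{sec:jets}

Let $C$ be a smooth projective curve with function field $K$. A \emph{pointed family} is a smooth morphism $p:Y\to C$ from a quasiprojective variety, together with a section $\sigma$. Its \emph{normal bundle} is $N=\sigma^*T_{Y/C}$. Let $n$ be the rank of $N$.

\begin{notation}
A finite extension $K'/K$ corresponds to a cover $\pi:C'\to C$ of smooth projective curves. For $v\in C'$ and a rational section $a$ of a vector bundle on $C'$, let $v(a)$ be the order of vanishing of $a$ at $v$. If $a\neq0$, then $\sum_v v(a)$ is the degree of the line subbundle spanned by $a$.

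A \emph{$k$-jet} is a $C$-morphism $\gamma:\Spec K'[t]/(t^{k+1})\to Y$ that agrees with $\sigma$ at $t=0$. For $c\in C$, choose generators $u=(u_1,\dots,u_n)$ of the ideal of $\sigma(C)$ near $\sigma(c)$. Giving $\gamma$ amounts to giving the coefficients of
\[
u(\gamma)=a_1t+\dots+a_kt^k,\qquad a_i=(a_{i1},\dots,a_{in})\in K'^{\,n}.
\]
Suppose that $\gamma$ is nonconstant. The first nonzero $a_i$ is a well defined rational section of $\pi^*N$, the \emph{leading vector} of $\gamma$. For $v$ over $c$, put $\rho_v=\min_i v(a_i)/i$. A function $\psi$ regular at $\sigma(c)$ expands as a power series in $u$ with coefficients in $\cO_{C,c}$, so
\begin{equation}\label{eq:cauchy}
\psi(\gamma)=\sum_{i=0}^k\psi_it^i\qquad\text{with}\qquad v(\psi_i)\ge i\rho_v.
\end{equation}
In particular $\rho_v$ does not depend on $u$. It is zero for almost all $v$, since one choice of $u$ serves for almost all $c$. The number
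\[
\rho(\gamma)=\frac1{\deg\pi}\sum_{v\in C'}\rho_v
\]
does not change when $K'$ is enlarged.
\end{notation}

\begin{lemma}\label{lem:jet}
If $\deg N>0$, then for every $k\ge2$ there is a nonconstant $k$-jet $\gamma$, over some $K'$, with
\[
\rho(\gamma)>\lambda_k:=\frac{\deg N}{2nk}\Bigl(1+\frac12+\dots+\frac1k\Bigr).
\]
\end{lemma}

\begin{proof}
Regard $a_{ij}$ as a variable of weight $i$. A change of $u$ replaces $a_i$ by $Ga_i$ plus a polynomial of weight $i$ in $a_1,\dots,a_{i-1}$, where $G$ is the transition matrix of $N$. So the schemes $\Proj\cO_C[a_{ij}]$ glue to a bundle $P\to C$ of weighted projective spaces, with $\dim P=nk$. For $m=k!$, the sheaf $\cO_P(m)$ is a relatively ample line bundle, generated locally over $C$ by the sections $a_{ij}^{m/i}$. Let $\xi=c_1(\cO_P(m))/m$ and let $F$ be the class of a fiber.

Choose a flag of subbundles $N=N^0\supset\dots\supset N^n=0$ with line bundle quotients $L_j=N^{j-1}/N^j$, and use only those $u$ for which each $N^j$ is given by $du_1=\dots=du_j=0$. Order the $a_{ij}$ lexicographically. The vanishing of all the variables before $a_{ij}$ defines a subvariety of $P$, independent of $u$. On it, $a_{ij}^{m/i}$ is a section of $\cO_P(m)\otimes L_j^{m/i}$ whose zero set is the next such subvariety. After $nk$ steps we reach the empty set. Therefore
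\[
\prod_{i=1}^k\prod_{j=1}^n\Bigl(\xi+\frac{\deg L_j}{i}F\Bigr)=0.
\]
Since $F^2=0$, this says that $\xi^{nk}=-2nk\lambda_k\,\xi^{nk-1}F$, and so
\[
(\xi+\lambda_kF)^{nk}=-nk\lambda_k\,\xi^{nk-1}F<0.
\]
By Kleiman's theorem there is a curve $B\subset P$ with $(\xi+\lambda_kF)\cdot B<0$. It dominates $C$, because $\xi$ is ample on the fibers. Its generic point has weighted homogeneous coordinates in a finite extension $K'$ of $\C(B)$, and these define a nonconstant jet $\gamma$. The pullback of $\cO_P(m)$ to $C'$ is the fractional ideal generated locally by the values of the $a_{ij}^{m/i}$, so it has degree $-m\sum_v\rho_v$. Thus $-\sum_v\rho_v+\lambda_k\deg\pi<0$.
\end{proof}

\begin{proposition}\label{prop:line}
If $\deg N>0$, then for some $K'$ there is a nonconstant $C$-morphism $g:\A^1_{K'}\to Y$, agreeing with $\sigma$ at $t=0$, whose leading vector spans a line subbundle of positive degree in $\pi^*N$.
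\end{proposition}

\begin{proof}
Embed $Y$ over $C$ as an open subset of a closed subvariety $\overline Y\subset\P^r\times C$, and put $A=\sigma^*\cO(1)$. Let $W\to Y$ be the $\mathbb G_m$-bundle of isomorphisms $\cO_Y(1)\to p^*A$. The identity of $A$ lifts $\sigma$ and makes $W$ a pointed family. Its normal bundle is an extension
\[
0\to\cO_C\to N_W\to N\to0,
\]
so it has positive degree. The homogeneous coordinates of $\P^r$ give a nowhere vanishing section $z$ of the pullback of $A^{\oplus(r+1)}$ to $W$.

Let $\overline Y_K\subset\P^r_K$ be cut out by forms of degree at most $e$. Apply Lemma \ref{lem:jet} to $W$, with $k$ so large that $k\lambda_k\ge e\deg A$; this is possible because the harmonic series diverges. Represent $z(\gamma)$ by the polynomial
\[
b(t)=b_0+b_1t+\dots+b_kt^k,
\]
whose coefficients are rational sections of $\pi^*A^{\oplus(r+1)}$. For all $v$ we have $v(b_0)=0$, and $v(b_i)\ge i\rho_v$ by \eqref{eq:cauchy}. If $b_i\ne0$, summing over $v$ gives $\deg A\ge i\rho(\gamma)\ge i\lambda_k$. Hence $\deg b\le k/e$. Substituting $b(t)$ in one of the equations of $\overline Y_K$, we get a polynomial of degree at most $k$ that vanishes modulo $t^{k+1}$. So $b(t)$ satisfies these equations identically.

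Let $\tau\neq0$ be algebraic over $K'$. We claim that $b(\tau)$ is nonzero and defines a point of $Y$. To check this we may assume that $\tau\in K'$. Since $\sum_v v(\tau)=0$ and $\sum_v\rho_v>0$, there is a $v$ with $v(\tau)+\rho_v>0$. Then $v(b_i\tau^i)>0$ for all $i\ge1$. So $b(\tau)\ne0$, and the point $[b(\tau)]$ of $\overline Y$ specializes at $v$ to $\sigma(\pi(v))$. As $Y$ is open in $\overline Y$, the claim follows. Therefore $g=[b(t)]$ is a morphism $\A^1_{K'}\to Y$, and its $k$-jet is the image of $\gamma$.

The leading vector $a_i$ of $\gamma$ satisfies $\sum_v v(a_i)\ge i\sum_v\rho_v>0$, so it does not lie in the subbundle $\cO_{C'}\subset\pi^*N_W$. Its image $a$ in $\pi^*N$ is thus nonzero. Hence $g$ is nonconstant with leading vector $a$, and $\sum_v v(a)\ge\sum_v v(a_i)>0$.
\end{proof}

\section{Elementary transformations}

Let $N$ be a rank two bundle on $C$, and let $\P(N)$ be its bundle of lines. The \emph{elementary transform} of $N$ at a line $\ell\subset N|_c$ is the sheaf $N'\subset N$ of sections whose value at $c$ lies in $\ell$. It has degree $\deg N-1$.

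A \emph{multisection} is an irreducible closed curve $\Gamma\subset\P(N)$ that dominates $C$. We identify it with its strict transform in $\P(N')$. It is traced out by a line subbundle $L\subset\pi^*N$ on some finite cover $\pi:C'\to C$, and its \emph{slope} $\mu_N(\Gamma)=\deg L/\deg\pi$ does not depend on the cover.

\begin{lemma}\label{lem:slope}
Let $\Gamma$ be a multisection.
\begin{enumerate}
\item If $\mu_N(\Gamma)>\frac12\deg N$, then $\Gamma$ has degree one over $C$.
\item If $\ell\notin\Gamma$, then $\mu_{N'}(\Gamma)=\mu_N(\Gamma)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\pi$ Galois. If $\Gamma$ has degree at least two, then $L$ has a conjugate $L'\ne L$, and the injection $L\oplus L'\to\pi^*N$ gives $2\deg L\le\deg\pi^*N$. This proves (1). In (2), $L$ surjects onto $\pi^*(N/N')$, so $L\cap\pi^*N'=L(-\pi^*c)$.
\end{proof}

Elementary transformations of a normal bundle are realized by N\'eron's dilatations, as follows.

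\begin{lemma}\label{lem:model}
Let $C\subset X$ be a smooth projective curve transverse to $D$, and let $N'$ be obtained from $T_X(-\log D)|_C$ by finitely many elementary transformations. Then $N'\subset T_X|_C$ is the normal bundle of a pointed family that coincides, over a dense open subset of $C$, with $C\times U$ and its diagonal section.
\end{lemma}

\begin{proof}
Let $(Y,\sigma)$ be a pointed family of relative dimension two with normal bundle $N$, and let $\ell\subset N|_c$ be a line. Choose a curve $Z$ in the fiber $Y_c$ that is smooth at $\sigma(c)$ with tangent line $\ell$. Blow up $Z$, and keep the open set on which the map to $C$ is smooth. Take local coordinates $(s,x,y)$ at $\sigma(c)$, with $s$ a coordinate on $C$ and $Z=\{s=x=0\}$. The strict transform of $\sigma$ passes through the chart with coordinates $(s,x/s,y)$, where the relative tangent bundle is generated by $s\partial_x$ and $\partial_y$. So we get a pointed family, unchanged over $C-\{c\}$, whose normal bundle is the elementary transform of $N$ at $\ell$.

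Start from $C\times X$ with the diagonal section, and do this with $Z=\{c\}\times D$ for each $c\in C\cap D$. The normal bundle becomes $T_X(-\log D)|_C$. If $x$ is a local equation of $D$, then $x/s$ is a unit along the section near $c$, by transversality. So the strict transform of $C\times D$ misses the section, and we delete it. Now perform the remaining transformations.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $(X,D)$ is not log rationally connected. Let $H$ be a very ample divisor with $d:=-(K_X+D)\cdot H\ge2$. Then:
\begin{enumerate}
\item there is a rational map from $X$ to a curve whose general fiber is a log rational curve;
\item for very general $C\in|H|$, the bundle $N=T_X(-\log D)|_C$ has a line subbundle of degree at least $d=\deg N$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Chevalley's theorem, the log rational curves form a countable union of locally closed subvarieties $T_j$ of the Hilbert scheme of $X$. Let $S_j\to T_j$ be the universal curve and $e_j:S_j\to X$ the evaluation. If $\dim T_j\ge2$, a general point of $X$ lies on infinitely many members of $T_j$, and their union is dense. Then $S_j\times_{T_j}S_j\to X\times X$ is dominant, contrary to the hypothesis. So every $T_j$ is a point or a curve. We call the log rational curves given by the points \emph{isolated}, and from now on $j$ runs over the indices with $\dim T_j=1$.

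Each $e_j$ is generically finite, say of degree $n_j$. Over a dense open set $U_j\subset U$ it is finite \'etale, and the $n_j$ members through a point of $U_j$ are smooth at that point. Locally in the analytic topology they are the leaves of $n_j$ foliations, no two of which share a leaf. So after shrinking $U_j$, the $n_j$ tangent lines at each point of $U_j$ are distinct.

A very general $C\in|H|$ is smooth, transverse to $D$ and different from the isolated curves. By Bertini's theorem, each $e_j^{-1}(C\cap U_j)$ is an irreducible curve. The tangent lines to the members of $T_j$ along $C\cap U_j$ therefore trace out a multisection $\Gamma_j\subset\P(N)$, of degree $n_j$ over $C$.

Perform $d-1$ successive elementary transformations on $N$, each at a line that lies on none of the countably many $\Gamma_j$. By Lemma \ref{lem:slope}(2), the resulting bundle $N'$ satisfies
\[
\deg N'=1,\qquad \mu_{N'}(\Gamma_j)=\mu_N(\Gamma_j)-(d-1)\quad\text{for all }j.
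\]
Apply Proposition \ref{prop:line} to the pointed family given by Lemma \ref{lem:model}. We obtain $g:\A^1_{K'}\to U$ whose leading vector $a$ traces out a multisection $\Gamma$ with $\mu_{N'}(\Gamma)>0$.

For almost all $v\in C'$, the map $g$ specializes to a morphism $g_v:\A^1\to U$ with $g_v(0)=\pi(v)$ and leading vector $a(v)\ne0$. The closure of its image is a log rational curve. For $v$ outside a countable set, $\pi(v)$ lies in every $U_j$ and on no isolated curve. The curve given by $g_v$ then belongs to some $T_j$, and its tangent line at $\pi(v)$ is spanned by $a(v)$. So $\Gamma$ meets $\bigcup_j\Gamma_j$ in uncountably many points, and $\Gamma=\Gamma_j$ for some $j$. For this $j$,
\[
\mu_N(\Gamma_j)>d-1\ge d/2 .
\]
By Lemma \ref{lem:slope}(1), $n_j=1$. Thus $e_j$ is birational, which gives (1), and $\Gamma_j$ is a line subbundle of $N$ of degree greater than $d-1$, which gives (2).
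\end{proof}

The divisor $H$ is supplied by an easy and well known case of nonvanishing.

\begin{lemma}\label{lem:psef}
If $\kappa(X,D)=-\infty$ and $H^0(X,\Omega^1_X)=0$, then $K_X+D$ is not pseudoeffective.
\end{lemma}

\begin{proof}
Otherwise, let $K_X+D=P+E$ be the Zariski decomposition. We get a contradiction once some positive multiple of $P$ has a section. Note that $H^1(X,\cO_X)=0$. So if $P$ is numerically trivial, a multiple of it is trivial. If it is not, then $h^2(mP)=h^0(K_X-mP)=0$ for large divisible $m$. Since $P\cdot K_X\le P\cdot(K_X+D)=P^2$, Riemann--Roch gives
\[
h^0(mP)\ge\chi(\cO_X)+\tfrac12(m^2-m)P^2\ge1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove $(3)\Rightarrow(1)$. Suppose that (3) holds and (1) fails. The twelfth power of a nonzero one form is nonzero, so $H^0(X,\Omega^1_X)=0$. By Lemma \ref{lem:psef}, there is a very ample $H$ with $-(K_X+D)\cdot H\ge2$. Resolve the rational map of Proposition \ref{prop:key}(1) by a sequence of point blowups $X'\to X$, and let $D'$ be the reduced preimage of $D$. Then $(X',D')$ is log smooth, and it has a morphism onto a smooth projective curve whose general fiber is a log rational curve. A section of $S^{12}\Omega^1_{X'}(\log D')$ gives a section of $S^{12}\Omega^1_X(\log D)$ away from finitely many points, hence on all of $X$, so it is zero. By Proposition \ref{prop:fibered} below, $(X',D')$ is log rationally connected. Then so is $(X,D)$, a contradiction.
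\end{proof}

\section{Fibered case}\label{sec:fibered}

Let $\phi:X\to T$ be a morphism onto a smooth projective curve whose general fiber $F$ is a log rational curve. Then $F\cong\P^1$ is transverse to $D$, and $(K_X+D)\cdot F\le-1$.

\begin{proposition}\label{prop:fibered}
If $H^0(X,S^{12}\Omega^1_X(\log D))=0$, then $(X,D)$ is log rationally connected.
\end{proposition}

\begin{notation}\label{not:orbifold}
For $t\in T$, let $m_t$ be the least multiplicity in $\phi^*t$ of a component not contained in $D$, with $m_t=\infty$ if there is none. Put
\[
\Delta=\sum_{t\in T}\Bigl(1-\frac1{m_t}\Bigr)t .
\]
Let $M$ be the sum of $\phi^*K_T$ and the divisor of zeros of $\phi^*\Omega^1_T\to\Omega^1_X(\log D)$. Thus $\cO_X(M)\subset\Omega^1_X(\log D)$ is a subbundle away from finitely many points.
\end{notation}

\begin{lemma}\label{lem:M}
We have $M=\phi^*(K_T+\Delta)+G$, where $G$ is an effective $\Q$-divisor that is supported on fibers and omits a component of every fiber.
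\end{lemma}

\begin{proof}
There are no zeros along a general fiber. Let $E$ be a component of $\phi^*t$ of multiplicity $e$. At a general point of $E$ the map $\phi$ has the form $z=x^e$ in analytic coordinates, and $dz=ex^e\,dx/x$. This log form vanishes along $E$ to order $e$ if $E\subset D$, and to order $e-1$ if not. The coefficient of $E$ in $G$ is accordingly $e/m_t$ or $e/m_t-1$. By the definition of $m_t$, these numbers are nonnegative and one of them is zero.
\end{proof}

\begin{lemma}\label{lem:twelve}
If $\deg(K_T+\Delta)\ge0$, then $H^0(X,S^{12}\Omega^1_X(\log D))\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:M}, $\phi^*\lfloor12(K_T+\Delta)\rfloor\le12M$. So it suffices to find a section of $\lfloor12(K_T+\Delta)\rfloor$. If $T$ has positive genus, then $12K_T$ already has one. If $T=\P^1$, then $\sum(1-1/m_t)\ge2$, and we can lower the $m_t$ so that those greater than one form one of the lists
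\[
(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6),\quad(2,2,\infty),\quad(\infty,\infty).
\]
For the resulting $\Delta'\le\Delta$, the divisor $12(K_T+\Delta')$ is integral of degree zero, so it has a section.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibered}]
By Lemma \ref{lem:twelve}, $\deg(K_T+\Delta)<0$. Fix an ample divisor $A$ on $X$. By Zariski's lemma, the intersection form on the components of $G$ is negative definite. So there is a $\Q$-divisor
\[
H_0=A+G^+-G^-
\]
orthogonal to all of them, where $G^+$ and $G^-$ are effective, supported on $G$ and without common component. From $0=H_0\cdot G^-\ge-(G^-)^2$ we get $G^-=0$. Hence $H_0$ is nef, and
\[
M\cdot H_0=\deg(K_T+\Delta)\,(F\cdot A)<0.
\]
We also have $M\cdot F=0$ and $(K_X+D-M)\cdot F<0$. Let $H$ be a very ample multiple of $H_0+\varepsilon A+bF$, with $\varepsilon>0$ a small rational number and $b$ a large integer. Then
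\[
d_1:=-M\cdot H>0,\qquad d_2:=-(K_X+D-M)\cdot H>0,
\]
and $d:=-(K_X+D)\cdot H=d_1+d_2\ge2$. For general $C\in|H|$ there is an exact sequence
\[
0\to\cO_C(M-K_X-D)\to T_X(-\log D)|_C\to\cO_C(-M)\to0 .
\]
So every line subbundle of $T_X(-\log D)|_C$ has degree at most $\max(d_1,d_2)<d$. By Proposition \ref{prop:key}(2), $(X,D)$ must be log rationally connected.
\end{proof}

\section{An example}

Zhu remarks in \cite{Zhu} that condition (3) is sharp. Lemma \ref{lem:M} makes this easy to see for the exponent. Nothing above depends on this section.

\begin{proposition}\label{prop:example}
If $m\ge1$ is not divisible by $12$, there is a pair $(X,D)$ with $\kappa(X,D)=-\infty$ and $H^0(X,S^m\Omega^1_X(\log D))=0$ that is not log rationally connected.
\end{proposition}

\begin{construction}
Let $(m_1,m_2,m_3)$ be $(3,3,3)$ if $3\nmid m$, and $(2,4,4)$ otherwise. Choose three fibers of a projection $\P^1\times\P^1\to T=\P^1$. On the $i$-th fiber blow up a point, and then blow up $m_i-1$ more times the point where the newest exceptional curve meets the strict transform of the fiber. The last exceptional curve has multiplicity $m_i$. Let $D$ be the union of all the other components of the three fibers.
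\end{construction}

\begin{proof}[Proof of Proposition \ref{prop:example}]
We have $(K_X+D)\cdot F=-2$, so $\kappa(X,D)=-\infty$. Since $\deg(K_T+\Delta)=0$, Lemma \ref{lem:twelve} and Theorem \ref{thm:main} show that the pair is not log rationally connected. On $F$, the quotient of $\Omega^1_X(\log D)$ by $\cO_F(M)\cong\cO_F$ has negative degree. So every section of $S^m\Omega^1_X(\log D)$ lies in $\cO_X(mM)$, and is the pullback of a rational section of $mK_T$. As $G$ omits a component of every fiber, the latter is a regular section of $\lfloor m(K_T+\Delta)\rfloor$. This divisor has negative degree, because $m\Delta$ is not integral.
\end{proof}

\end{document}
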